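\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{cl}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An Undecidable Spectral Tur\'an Problem for a Fixed Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
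Liu and Ning asked for a characterization of the graphs $F$ such that $\SPEX(n,F)\subseteq\EX(n,F)$ for all large $n$. We show that no algorithm recognizes these graphs, for any prescribed chromatic number at least $3$. The question is undecidable even among $3$-chromatic graphs that all have Tur\'an number $\lfloor n^2/4\rfloor+3n+8$ and the same extremal graphs, and for which $\SPEX(n,F)$ and $\EX(n,F)$ are eventually either equal or disjoint. Our approach has a parallel in the work of Desai, Kaul and Kudarzi on trees, where an extremal graph is a join whose bounded degree part is governed by an embedding problem. We show that a single forbidden graph can make this part simulate a Wang tiling. The same construction shows that the linear term of the classical Tur\'an number of a single graph cannot be determined by an algorithm.
\end{abstract}

\section{Introduction}\label{intro}

Let $\ex(n,F)$ be the maximum number of edges in an $n$-vertex graph with no subgraph isomorphic to $F$, and let $\EX(n,F)$ be the set of graphs attaining it. Maximizing instead the spectral radius $\lambda(G)$ of the adjacency matrix defines $\spex(n,F)$ and $\SPEX(n,F)$. The same notation is used when a family of graphs is forbidden.

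If $\chi(F)=r+1\ge3$, then both problems are solved asymptotically by the Tur\'an graph $T_r(n)$, whose number of edges we denote by $t_r(n)$. For edges this is the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt}, and for the spectral radius it is due to Nikiforov~\cite{NikESB}. For cliques, odd cycles and many other graphs the exact solutions agree as well. Much recent work in spectral extremal graph theory has been aimed at explaining when this happens.

\subsection{Comparing the two extremal problems and our motivation}

Cioab\u{a}, Desai and Tait~\cite{CDT} found that $\SPEX(n,F)$ and $\EX(n,F)$ are disjoint when $F$ is a large wheel of odd order. They conjectured the following positive result, which was proved by Wang, Kang and Xue~\cite{WKX}.

\begin{thm}[\cite{WKX}]\label{thm:WKX}
If the graphs in $\EX(n,F)$ are obtained from $T_r(n)$ by adding $O(1)$ edges, then $\SPEX(n,F)\subseteq\EX(n,F)$ for all sufficiently large $n$.
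\end{thm}

The general question appears in the collection of unsolved problems of Liu and Ning~\cite{LN}. Byrne, Desai and Tait~\cite{BDT} likewise ask when the two sets coincide or overlap.

\begin{prob}[\cite{LN}]\label{prob}
Characterize the graphs $F$ such that $\SPEX(n,F)\subseteq\EX(n,F)$ for all sufficiently large $n$.
\end{prob}

A related reduction appears in the treatment of a fixed tree $T$ by Desai, Kaul and Kudarzi~\cite{DKK}. Suppose that the smaller partite set of $T$ has $l+1$ vertices and minimum degree $\delta$. They use Perron weights to show that a spectral extremal graph is a join $H_1\vee H_2$ with $|V(H_1)|=l$ (see also~\cite{FLSZ}). They then study which graphs $H_2$ allow $T$ to be embedded in such a join. This gives $\Delta(H_2)\le\delta-1$ and, for many trees, further restrictions on $H_2$. Finally, they estimate the spectral radius from the degrees in $H_2$. In this way a spectral Tur\'an problem becomes a problem about bounded degree graphs with finitely many forbidden subgraphs.

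We use a similar reduction in the opposite direction. We first design a problem about bounded degree graphs, and then construct a single graph $F$ whose embeddings into joins impose exactly that problem. Finitely many local rules can simulate computation, and this leads to a negative answer to Problem~\ref{prob}.

\subsection{Wang tiles and our problem}

We take a characterization to be a criterion that can be checked, given $F$, by some algorithm. No restriction is placed on its running time. We compare Problem~\ref{prob} with the domino problem.

A \emph{tile set} $\cW$ is a finite nonempty set of unit squares with colored sides. A \emph{tiling} assigns a tile to each point of $\mathbb{Z}^2$, without rotation, so that neighboring tiles have the same color on their common side. It is \emph{periodic} if it is invariant under translation by $L\mathbb{Z}^2$ for some $L\ge1$. We need the following strengthening of Berger's theorem~\cite{Berger}; see also~\cite{BGG}.

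\begin{thm}[Gurevich and Koryakov~\cite{GK}]\label{thm:GK}
There is no algorithm that halts on every tile set, accepts every tile set that has no tiling, and rejects every tile set that has a periodic tiling.
\end{thm}

\begin{remark}
Theorem~\ref{thm:GK} places no demand on the answer for tile sets that have only non-periodic tilings. So we will not need to find the spectral extremal graphs in that case.
\end{remark}

\noindent\textbf{Related Work.} Fang, Tait and Zhai~\cite{FTZ} extended Theorem~\ref{thm:WKX} to the range $t_r(n)\le\ex(n,F)<t_r(n)+\lfloor n/2r\rfloor$. For finite families and $r\ge3$, Byrne~\cite{Byrne} found the best coefficient of $n$ in a condition of this kind. For families with a linear Tur\'an number, sufficient conditions are given in~\cite{BDT}, together with a finite family for which the two sets are disjoint for infinitely many $n$. The fact that irregular degrees inside a part of a join can compensate for lost edges underlies the examples in~\cite{Byrne,BDT}, and we use it too. We compare joins by means of walk generating functions, a standard tool that was applied to spectral Tur\'an problems by Zhang~\cite{Zhang}. Describing $F$ by the graphs that create it when placed in one part of a Tur\'an graph is the decomposition method of Simonovits~\cite{Sim}.

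Hatami and Norin~\cite{HN} proved that linear inequalities between homomorphism densities are undecidable, and Cs\'oka~\cite{Csoka} proved an undecidability theorem for the local statistics of bounded degree graphs. Encoding computation by local rules is a classical idea. Here the rules must be enforced by extremality and by one forbidden subgraph, and they must change $\SPEX(n,F)$ while leaving $\EX(n,F)$ fixed. We know of no earlier undecidability result for Problem~\ref{prob}.

\subsection{Outline and discussion of the results}

We begin with the main theorems, whose proofs are completed in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
Fix $r\ge2$. There is an algorithm that turns each tile set $\cW$ into a graph $F$ with $\chi(F)=r+1$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(i)]
\item $\ex(n,F)=t_r(n)+(r+1)n+r(r+2)$, and the set $\EX(n,F)$ depends only on $n$ and $r$.
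\item If $\cW$ has no tiling, then $\SPEX(n,F)=\EX(n,F)$.
\item If $\cW$ has a periodic tiling, then $\SPEX(n,F)\cap\EX(n,F)=\emptyset$.
\end{enumerate}
Consequently, no algorithm decides, given a graph $F$ with $\chi(F)=r+1$, whether $\SPEX(n,F)\subseteq\EX(n,F)$ for all sufficiently large $n$. The same is true with equality or nonempty intersection in place of inclusion.
\end{thm}

The hypothesis of Theorem~\ref{thm:WKX} refers only to the solution of the edge problem. Part (i) shows that no condition on the sets $\EX(n,F)$ for large $n$, whether effective or not, can be both necessary and sufficient.

For trees, the structural results of~\cite{DKK} hold beyond an explicit threshold on $n$. No such threshold is available for Problem~\ref{prob}.

\begin{cor}\label{cor:threshold}
There is no computable function $N$ on graphs with the following property: whenever the truth value of $\SPEX(n,F)\subseteq\EX(n,F)$ is eventually constant, it is constant for $n\ge N(F)$.
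\end{cor}

A small change in the construction gives a result about the classical problem alone. The quadratic term of $\ex(n,F)$ is determined by $\chi(F)$, but the linear term cannot be found by an algorithm.

\begin{thm}\label{thm:turan}
Fix $r\ge2$. There is an algorithm that turns each tile set $\cW$ into a graph $F'$ with $\chi(F')=r+1$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\cW$ has no tiling, then $\ex(n,F')\le t_r(n)+(r+1-\epsilon)n$ for some $\epsilon>0$ and all large $n$.
\item If $\cW$ has a periodic tiling, then $\ex(n,F')=t_r(n)+(r+1)n+O(1)$.
\end{enumerate}
Consequently, it is undecidable whether a given graph $F'$ satisfies $\ex(n,F')=t_r(n)+(r+1)n+o(n)$.
\end{thm}

For finite families, undecidability already occurs in the sparse setting of~\cite{BDT,DKK}, where the extremal graphs have $l$ dominating vertices.

\begin{thm}\label{thm:sparse}
Fix $l\ge1$. There is an algorithm that turns each tile set $\cW$ into a finite family $\cF$ of bipartite graphs, containing the forest $(l+1)K_{1,13}$, such that the following hold for all sufficiently large $n$. Every graph in $\EX(n,\cF)\cup\SPEX(n,\cF)$ has the form $K_l\vee H$ with $\Delta(H)\le12$. The two sets are equal if $\cW$ has no tiling, and disjoint if $\cW$ has a periodic tiling.
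\end{thm}

We next describe the ingredients. Call a finite family $\cM$ \emph{admissible} if its members are nonempty bipartite graphs without isolated vertices and one of them is a star. In Section~\ref{sec:transfer} we construct explicitly, for each admissible $\cM$ and each $r\ge2$, a graph $F_r(\cM)$ with the following property. It plays the role that the degree threshold for embedding a tree plays in~\cite{DKK}.

\begin{thm}\label{thm:embed}
Let $\cM$ be admissible, let $r\ge2$, and let $F=F_r(\cM)$.
\begin{enumerate}[(i)]
\item For each $M\in\cM$, the vertices of $F$ can be colored with $r$ colors so that the monochromatic edges all lie in one color class and form a copy of $M$.
\item If $H_1,\dots,H_r$ are $\cM$-free, then $F$ cannot be embedded in $H_1\vee\dots\vee H_r$.
\end{enumerate}
In particular, $\chi(F)=r+1$.
\end{thm}

In Section~\ref{sec:structure} we show that both extremal problems for $F_r(\cM)$ are solved by these joins.

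\begin{thm}\label{thm:structure}
Let $\cM$ be admissible, let $r\ge2$, and let $F=F_r(\cM)$. For $n$ sufficiently large, every $G\in\EX(n,F)\cup\SPEX(n,F)$ has the form $H_1\vee\dots\vee H_r$, where each $H_i$ is $\cM$-free and has $n/r+o(n)$ vertices.
\end{thm}

It remains to choose $\cM$. For a fixed integer $c\ge3$, we measure the irregularity of a graph $H$ by
\[
\nu(H)=\sum_{v\in V(H)}\bigl(d_H(v)-2c\bigr)^2 .
\]
The next theorem is proved in Sections~\ref{sec:tiles} and~\ref{sec:family}. It says that the tile set controls whether a nearly extremal $\cM$-free graph can be far from regular.

\begin{thm}\label{thm:family}
Fix $c\ge3$. There is an algorithm that turns each tile set $\cW$ into admissible families $\cM$ and $\cM'$ such that the following hold for some $C=C(c,\cW)>0$ and all sufficiently large $p$.
\begin{enumerate}[(i)]
\item $\ex(p,\cM)=cp+c+1$. The set $\EX(p,\cM)$ depends only on $p$ and $c$, and each of its members is the disjoint union of $K_{2c+2}$ and a $2c$-regular graph.
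\item If $\cW$ has no tiling, then every $\cM$-free graph $H$ on $p$ vertices satisfies
\[
\nu(H)\le C\bigl(\ex(p,\cM)-e(H)+1\bigr).
\]
Moreover, $\ex(p,\cM')\le(c-1/C)p$.
\item If $\cW$ has a periodic tiling, then some $\cM$-free graph $H$ on $p$ vertices has $e(H)=cp$ and $\nu(H)\ge c(c-1)^2p-C$. Moreover, $cp-C\le\ex(p,\cM')\le cp$.
\end{enumerate}
\end{thm}

\begin{example}
Take $r=2$ and $c=3$. In an edge extremal graph, each side of the join consists of a $K_8$ and a $6$-regular graph. Given a periodic tiling, we can instead fill almost all of a side with a graph whose degrees are $4$ and $12$. This loses four edges on that side, but the irregularity raises the spectral radius by about as much as six edges would.
\end{example}

We have not tried to minimize the coefficient $r+1$ in Theorem~\ref{thm:main}(i). By~\cite{FTZ}, no coefficient below $1/(2r)$ is possible.

\subsection{Terminology and notation}

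Graphs are finite and simple unless stated otherwise, and subgraphs need not be induced. We write $G\cup H$ for the disjoint union, $kG$ for $k$ disjoint copies, and $G\vee H$ for the join. The number of edges, the maximum degree and the adjacency matrix of $G$ are $e(G)$, $\Delta(G)$ and $A(G)$. The \emph{double star} $S(a,b)$ is the tree with two adjacent vertices of degrees $a$ and $b$ whose other vertices are leaves. The distance from a vertex to an edge is its distance to the nearer end. The all-ones vector is $\one$. We use the Perron--Frobenius theorem, and in particular the fact that a proper subgraph of a connected graph has smaller spectral radius.

\section{Embedding results and constructions}\label{sec:embed}

\subsection{Proof of Theorem~\ref{thm:embed}}\label{sec:transfer}

\begin{definition}
Let $\cM$ be admissible, with $K_{1,D+1}\in\cM$. Let $q\ge3$ be the least odd integer with $q\ge|\cM|$, and put $Q=K_{r-2}\vee C_q$, so that $\chi(Q)=r+1$. Assign a graph $M_e\in\cM$ to every edge $e$ of $Q$, using each member of $\cM$ on at least one edge of the cycle $C_q$. The graph $F_r(\cM)$ is built in two steps.
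\begin{enumerate}
\item Take disjoint copies of the graphs $M_e$. For each edge $e=ab$, fix a bipartition of $M_e$, and put one partite set into a set $X_a$ and the other into a set $X_b$.
\item For each $a\in V(Q)$, add a new complete $(r-1)$-partite graph $Z_a$ with parts of size $rD+1$, and join all its vertices to all vertices of $X_a$. When $r=2$, the graph $Z_a$ has no edges.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For (i), choose an edge $e$ of $C_q$ with $M_e=M$. Since $q$ is odd, $Q-e$ has a proper $r$-coloring in which the ends of $e$ have the same color. Give all of $X_a$ the color of $a$, and give the $r-1$ parts of $Z_a$ the other $r-1$ colors. The monochromatic edges are exactly those of $M_e$.

For (ii), suppose that $F\subseteq H_1\vee\dots\vee H_r$. Each $H_i$ has maximum degree at most $D$. Fix $a\in V(Q)$. Every part of $Z_a$ has more than $D$ vertices in some $H_i$, and then no vertex adjacent to the whole of that part can lie in this $H_i$. The $r-1$ parts of $Z_a$ therefore give $r-1$ different indices, and all of $X_a$ lies in the one remaining graph, say $H_{i(a)}$. Since $\chi(Q)>r$, some edge $e=ab$ of $Q$ has $i(a)=i(b)$. Then $M_e\subseteq H_{i(a)}$, a contradiction.

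Applying (ii) to edgeless graphs gives $\chi(F)>r$. Since $M$ is bipartite, (i) gives $\chi(F)\le r+1$.
\end{proof}

\subsection{Graphs that encode tilings}\label{sec:tiles}

For the rest of Section~\ref{sec:embed}, fix $c\ge3$ and put $D=c(c+1)$. Then $c+1<2c<2c+1<D$, and
\begin{equation}\label{eq:unit}
\frac1{c+1}+\frac1D=\frac1{2c}+\frac1{2c}=\frac1c .
\end{equation}
Call an edge \emph{skew} if its ends have degrees $c+1$ and $D$.

\begin{lem}\label{lem:tiles}
There is an algorithm that turns each tile set $\cW$ into a finite family $\cB$ of connected bipartite graphs, each with a vertex of degree $D$, such that the following hold.
\begin{enumerate}[(i)]
\item If $\cW$ has no tiling, then there is a number $R'$ such that, in any $\cB$-free graph, every non-isolated vertex is within distance $R'$ of an edge that is not skew.
\item If $\cW$ has a periodic tiling, then there is a nonempty graph $\Gamma$ without isolated vertices that is $\cB$-free and $C_4$-free, and in which every edge is skew.
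\end{enumerate}
\end{lem}

We record the tiles in the lengths of cycles. Let $K=2|\cW|$ and $g=8K$. Identify the pairs $(\tau,\rightarrow)$ and $(\tau,\uparrow)$, for $\tau\in\cW$, with the numbers $1,\dots,K$. The following notions make sense in any graph.

\begin{definition}\label{def:legal}
A cycle is \emph{short} if its length is at most $g$. For $0\le k\le K$, it has \emph{type} $k$ if its length is $4(K+k)$. A \emph{cell} is a vertex that lies on exactly four short cycles.
\begin{enumerate}
\item For cells $v,w$ and $1\le k\le K$, the triple $(v,k,w)$ is an \emph{arc} of type $k$ from $v$ to $w$ if some cycle of type $k$ through $v$ and some cycle of type $0$ through $w$ share a vertex that is not a cell.
\item A cell $v$ is \emph{readable} if there are exactly two arcs from $v$, and their types are $(\tau,\rightarrow)$ and $(\tau,\uparrow)$ for a single tile $\tau=\tau(v)$. We denote their ends by $v^{\rightarrow}$ and $v^{\uparrow}$.
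\item A cell $v$ is \emph{correct} if $v$, $v^{\rightarrow}$ and $v^{\uparrow}$ are readable, $(v^{\rightarrow})^{\uparrow}=(v^{\uparrow})^{\rightarrow}$, the tile $\tau(v^{\rightarrow})$ fits to the right of $\tau(v)$, and the tile $\tau(v^{\uparrow})$ fits above $\tau(v)$.
\item A vertex is \emph{legal} if it is within distance $g$ of a cell and, in case it is itself a cell, it is correct.
\end{enumerate}
\end{definition}

Put $R=3g$. The \emph{ball} at a vertex $u$ is the subgraph, rooted at $u$, formed by the edges at distance less than $R$ from $u$. The ends of an arc are at distance at most $g$. Hence the legality of $u$ is determined by the vertices within distance $2g$ of $u$ and the short cycles through them. These all lie in the ball, so $u$ is legal in the graph if and only if it is legal in its ball.

\begin{definition}
A \emph{full ball} is a connected bipartite rooted graph in which every edge is at distance less than $R$ from the root, and the vertices at distance less than $R$ from the root have degree $c+1$ in one partite set and degree $D$ in the other. Let $\cB$ consist of the underlying graphs of those full balls whose root is not legal.
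\end{definition}

A full ball has at most $(D+1)^R$ vertices, so $\cB$ can be computed by exhaustive search. Every full ball has a vertex of degree $D$ at distance at most $1$ from its root.

\begin{proof}[Proof of Lemma~\ref{lem:tiles}(i)]
By compactness, there is an $L$ such that $\cW$ cannot tile an $L\times L$ square. Put $R'=R+(2L+1)g$. Let $u$ be a non-isolated vertex of a $\cB$-free graph, and suppose that all edges within distance $R'$ of $u$ are skew. Then the ball at each vertex within distance $(2L+1)g$ of $u$ is a full ball, with the bipartition given by the degrees in the whole graph. So all these vertices are legal.

In particular, there is a cell $v$ within distance $g$ of $u$, and every cell reached from $v$ along at most $2L$ arcs is correct. For $0\le i,j\le L$, let $v_{i,j}$ be reached from $v$ by $i$ steps $\rightarrow$ followed by $j$ steps $\uparrow$. For $i,j<L$ we have $v_{i,j}^{\uparrow}=v_{i,j+1}$, and induction on $j$ using correctness gives $v_{i,j}^{\rightarrow}=v_{i+1,j}$. The tiles $\tau(v_{i,j})$ therefore tile an $L\times L$ square, a contradiction.
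\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}(ii)]
The periodic tiling gives a tiling $z\mapsto\tau_z$ of the torus $(\mathbb{Z}/L\mathbb{Z})^2$ for some $L\ge4$. We construct $\Gamma$ in three steps.

\emph{Step 1.} Take a vertex $v_z$ for each point $z$ of the torus. For each $z$ and each direction $*\in\{\rightarrow,\uparrow\}$, let $z'$ be the next point in that direction, and add a new vertex $m$. Add a cycle of type $(\tau_z,*)$ on which $v_z$ and $m$ are antipodal, and a cycle of type $0$ on which $m$ and $v_{z'}$ are antipodal. All other vertices of these cycles are new. We call these cycles \emph{markers}.

Any cycle that is not a marker follows a cycle of the toroidal grid. It thus contains halves of at least eight markers and has length at least $16K>g$. So the short cycles are exactly the markers.

Each half of a marker has even length. Hence the graph has a bipartition $\{X,Y\}$ with all the vertices $v_z$ and $m$ in $Y$. Vertices in $X$ have degree $2$, and vertices in $Y$ have degree at most $8$. A marker of length $2s\ge8$ has $s$ vertices in $X$ and $s-2$ vertices in $Y$ that lie on no other marker. Therefore $|X|\le2|Y|$.

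\emph{Step 2.} Attach $c|Y|-|X|$ new leaves to vertices of $Y$, at most $c$ to each, and put them in $X$. Call the resulting graph $\Sigma$. Now $(c+1)|X|=D|Y|$, and the degrees in $Y$ are at most $8+c\le D$. We can therefore add new edges $x_1y_1,\dots,x_hy_h$, with $x_j\in X$, $y_j\in Y$ and parallel edges allowed, so that all degrees in $X$ become $c+1$ and all degrees in $Y$ become $D$.

\emph{Step 3.} Free groups are residually finite. So there is a finite group $\Lambda$ with elements $\gamma_1,\dots,\gamma_h$ such that no nonempty reduced word of length at most $g$ in these elements and their inverses equals the identity. Let $\Gamma$ have vertex set $V(\Sigma)\times\Lambda$. Put a copy of $\Sigma$ on each set $V(\Sigma)\times\{\alpha\}$, and join $(x_j,\alpha)$ to $(y_j,\alpha\gamma_j)$ for all $j$ and $\alpha$.

Consider a cycle of length at most $g$, possibly a pair of parallel edges, that uses one of these last edges. Reading them in order gives a nonempty word that equals the identity. The word is reduced, since two adjacent inverse letters would mean that the same edge is used twice. This contradicts the choice of $\Lambda$. So $\Gamma$ is simple, and its short cycles are the markers in the copies of $\Sigma$. In particular, $\Gamma$ is $C_4$-free. All its edges are skew by Step 2.

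The cells of $\Gamma$ are the copies of the vertices $v_z$, and the arcs are those built in Step 1. Since $z\mapsto\tau_z$ is a tiling, all cells are correct. Every vertex is within distance $g/2+1$ of a cell. Thus all vertices of $\Gamma$ are legal.

Finally, suppose that a full ball $B$ with root $u$ is a subgraph of $\Gamma$. A vertex of degree $D$ in $B$ has degree $D$ in $\Gamma$. As $B$ is connected, its bipartition agrees with the bipartition of $\Gamma$ by degrees. So every vertex at distance less than $R$ from $u$ in $B$ has the same degree in $B$ as in $\Gamma$, and all its edges belong to $B$. By induction on the distance from $u$, the graph $B$ is exactly the ball of $\Gamma$ at $u$. Hence its root is legal. This shows that $\Gamma$ is $\cB$-free.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}\label{sec:family}

Let $\cM$ consist of the following graphs.
\begin{enumerate}[label=(M\arabic*)]
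\item The star $K_{1,D+1}$.
\item The double star $S(2c+1,c+2)$.
\item All connected bipartite graphs on $2c+3$ vertices that contain $C_4$.
\item The graph $C_4\cup K_{1,2c+1}$.
\item The members of $\cB$.
\end{enumerate}
Let $\cM'=\cM\cup\{C_4,\,S(c+2,c+2)\}$. Both families are admissible.

The rules (M1) and (M2) make regular graphs and graphs with skew edges equally dense, as the next lemma shows. The rules (M3) and (M4) allow one small dense component, but only if no large degree occurs elsewhere. Call an edge \emph{tight} if it is skew or both its ends have degree $2c$.

\begin{lem}\label{lem:tight}
Let $H$ be an $\cM$-free and $C_4$-free graph on $p$ vertices, with $p_0$ isolated vertices and $b$ edges that are not tight. Then
\[
cp-e(H)\ge cp_0+b/D^2 .
\]
\end{lem}

\begin{proof}
Let $uv$ be an edge with $d(u)\ge d(v)$. We show that $1/d(u)+1/d(v)\ge1/c$, with equality only if $uv$ is tight. If $d(u)\le2c$ or $d(v)\le c+1$, this follows from \eqref{eq:unit} and (M1).

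Otherwise $d(u)\ge2c+1$ and $d(v)\ge c+2$. The vertices $u$ and $v$ have at most one common neighbor, so if either inequality were strict we would find the double star (M2). Hence both are equalities, and
\[
\frac1{2c+1}+\frac1{c+2}-\frac1c=\frac{c^2-2c-2}{c(2c+1)(c+2)}>0
\]
because $c\ge3$.

When $1/d(u)+1/d(v)-1/c$ is positive, it is a rational number with denominator at most $cD^2$. Summing over all edges gives
\[
p-p_0=\sum_{uv\in E(H)}\Bigl(\frac1{d(u)}+\frac1{d(v)}\Bigr)\ge\frac{e(H)}c+\frac b{cD^2}.\qedhere
\]
\end{proof}

We also need the well known fact that $C_4$-free $2c$-regular graphs exist in all large orders. Indeed, some $2c$-regular graph has girth at least $5$~\cite{ESa}, and we may take many disjoint copies of it. Any sufficiently large such graph has $c$ edges at pairwise distance at least $3$. Deleting them and joining their ends to a new vertex increases the order by one and preserves both the regularity and the girth bound.

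\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $H$ be an $\cM$-free graph on $p$ vertices.

\begin{cl}
If $H$ contains $C_4$, then $\Delta(H)\le2c+1$, and all vertices of degree $2c+1$ lie in one component of order at most $2c+2$.
\end{cl}

Indeed, if the component of a $4$-cycle had at least $2c+3$ vertices, then adding pendant edges one at a time would give a graph from (M3). So it has at most $2c+2$ vertices. By (M4), all degrees outside it are at most $2c$. This proves the claim.

(i) If $H$ is $C_4$-free, then $e(H)\le cp$ by Lemma~\ref{lem:tight}. Otherwise the claim gives $e(H)\le cp+c+1$, with equality only if $H$ is the disjoint union of $K_{2c+2}$ and a $2c$-regular graph.

Conversely, take the disjoint union of $K_{2c+2}$ and a $C_4$-free $2c$-regular graph. It avoids (M1) and (M5) because its maximum degree is less than $D$. It avoids (M2), (M3) and (M4) because a copy of any of these would lie in the clique, which has too few vertices. So the bound is attained. Only (M5) depends on $\cW$, and it excludes no graph of maximum degree $2c+1$. Hence $\EX(p,\cM)$ does not depend on $\cW$.

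(ii) Put $t=cp+c+1-e(H)$. Since $|d(v)-2c|\le D$ for all $v$, it suffices to show that only $O(t+1)$ vertices have degree different from $2c$.

Suppose that $H$ contains $C_4$. We have $\sum_v(d(v)-2c)=2c+2-2t$. By the claim, at most $2c+2$ terms are positive, and each of those equals $1$. So at most $2t$ terms are negative.

Suppose that $H$ is $C_4$-free, and let $u$ be a non-isolated vertex with $d(u)\ne2c$. If all edges within distance $R'$ of $u$ were tight, then they would all be skew, by induction on the distance. This is excluded by Lemma~\ref{lem:tiles}(i). At most $2(D+1)^{R'}$ vertices are within distance $R'$ of a given edge. Hence the number of vertices of degree different from $2c$ is at most
\begin{equation}\label{eq:count}
p_0+2(D+1)^{R'}b=O\bigl(cp-e(H)\bigr),
\end{equation}
by Lemma~\ref{lem:tight}. This is $O(t)$, as required.

If $H$ is $\cM'$-free, then it is $C_4$-free. An edge whose ends both have degree $2c\ge c+3$ would lie in a copy of $S(c+2,c+2)$, so every tight edge is skew. Now \eqref{eq:count} bounds the number of all vertices. This gives $p\le C(cp-e(H))$ for a suitable $C$.

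(iii) Let $\Gamma$ be as in Lemma~\ref{lem:tiles}(ii). A fraction $c/(c+1)$ of its vertices have degree $c+1$, and the others have degree $D$. Thus $e(\Gamma)=c|V(\Gamma)|$ and
\[
\frac{\nu(\Gamma)}{|V(\Gamma)|}=\frac{c(c-1)^2+c^2(c-1)^2}{c+1}=c(c-1)^2 .
\]
Every edge of $\Gamma$ has an end of degree $c+1$, so $\Gamma$ contains neither double star. It follows that disjoint unions of copies of $\Gamma$ are $\cM'$-free.

Cover all but a bounded number of the $p$ vertices by copies of $\Gamma$. Leaving the remaining vertices isolated shows that $\ex(p,\cM')\ge cp-C$, and Lemma~\ref{lem:tight} gives the upper bound $cp$. Alternatively, leave enough vertices to carry a $C_4$-free $2c$-regular graph. The resulting graph $H$ is $C_4$-free, so it avoids (M3) and (M4). The other members of $\cM$ are connected and have a vertex of degree more than $2c$, so they would have to lie in a copy of $\Gamma$. Thus $H$ is $\cM$-free, with $e(H)=cp$ and $\nu(H)\ge c(c-1)^2p-C$.
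\end{proof}

\section{On the structure of the extremal graphs}\label{sec:structure}

This section contains the proof of Theorem~\ref{thm:structure}. Throughout, $F=F_r(\cM)$ for an admissible family $\cM$, and $f=|V(F)|$. We use Nikiforov's spectral stability theorem in the following standard form.

\begin{lem}[\cite{NikStab}; see also \cite{DKLNTW}]\label{lem:stability}
Let $\chi(F)=r+1\ge3$. For every $\epsilon>0$ there are $\delta>0$ and $n_0$ such that every $F$-free graph $G$ on $n\ge n_0$ vertices with $\lambda(G)\ge(1-1/r-\delta)n$ can be obtained from $T_r(n)$ by adding and deleting at most $\epsilon n^2$ edges.
\end{lem}

\begin{lem}\label{lem:greedy}
Let $G$ be an $F$-free graph on $n$ vertices, and let $1/n\le\beta\le1/(4rf)$. Let $U_1,\dots,U_r$ be disjoint sets of at least $n/(2r)$ vertices each. Suppose that every vertex in one of these sets has at most $\beta n$ non-neighbors in the union of the others. Then
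\begin{enumerate}[(i)]
\item each graph $G[U_i]$ is $\cM$-free, and
\item every vertex of $G$ has at most $2f\beta n$ neighbors in some $U_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G[U_1]$, say, contains $M\in\cM$. Color $F$ as in Theorem~\ref{thm:embed}(i), with the monochromatic copy of $M$ in color $1$, and map it to the copy in $G[U_1]$. Place the other vertices one at a time, each in the set of its color and adjacent to all earlier vertices of other colors. At each step at most $(f-1)(\beta n+1)<2f\beta n\le n/(2r)$ vertices are excluded. So we obtain a copy of $F$, which is impossible.

Suppose next that $z$ has more than $2f\beta n$ neighbors in every $U_i$. Use the coloring that belongs to a star in $\cM$, and map the center of the star to $z$. The rest of $F$ is properly colored, and the same count allows us to embed it in the sets $N(z)\cap U_i$. Again we obtain $F$.
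\end{proof}

Fix $0<\eta\le1/(40rf^2)$ and put $\gamma=2f\eta$. Let $n$ be sufficiently large in terms of $\eta$ and $F$, and let $G\in\EX(n,F)\cup\SPEX(n,F)$. Since $T_r(n)$ is $F$-free, in both cases
\begin{equation}\label{eq:lower}
\lambda(G)\ge 2t_r(n)/n\ge(1-1/r)n-1 .
\end{equation}
By Lemma~\ref{lem:stability}, there is a partition $V_1,\dots,V_r$ of $V(G)$ into sets of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ with at most $\eta^2n^2/2$ non-adjacent pairs between different parts. Let $X$ be the set of vertices with more than $\eta n$ non-neighbors outside their own part, so that $|X|\le\eta n$. Put $U_i=V_i\setminus X$ and $U=V(G)\setminus X$. By Lemma~\ref{lem:greedy}(ii),
\begin{equation}\label{eq:few}
\text{every vertex has at most $\gamma n$ neighbors in some $U_i$.}
\end{equation}

The next lemma uses the familiar operation of replacing the neighborhood of one vertex, as in~\cite{DKK}.

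\begin{lem}\label{lem:mindeg}
Every vertex of $G$ has degree at least $(1-1/r-2\gamma)n$.
\end{lem}

\begin{proof}
For a vertex $v$ and an index $i$, let $G_{v,i}$ be obtained from $G$ by replacing the neighborhood of $v$ with $N'=U\setminus(U_i\cup\{v\})$. This graph is $F$-free. Indeed, a copy of $F$ would contain $v$. The neighbors of $v$ in that copy have at least $|U_i|-f\eta n>f$ common neighbors in $U_i$ in the graph $G$. Replacing $v$ by an unused one would give a copy of $F$ in $G$.

If $G\in\EX(n,F)$, it follows that $d(v)\ge|N'|\ge(1-1/r-\eta)n-2$, which is enough.

Now let $G\in\SPEX(n,F)$. Let $x$ be a nonnegative eigenvector for $\lambda=\lambda(G)$ with largest entry $x_z=1$, and write $x(S)=\sum_{u\in S}x_u$. Apply \eqref{eq:few} to $z$ to choose $i$. Then
\[
\lambda=x(N(z))\le x(U\setminus U_i)+(\gamma+\eta)n .
\]
For any vertex $v$ we have
\[
x^TA(G_{v,i})x-x^TA(G)x=2x_v\bigl(x(N')-\lambda x_v\bigr).
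\]
Suppose that $x(N')>\lambda x_v$. Then the Rayleigh quotient of $x$ for $G_{v,i}$ is at least $\lambda$, while the eigenvalue equation for $\lambda$ fails at $v$. So $\lambda(G_{v,i})>\lambda$, contrary to extremality. Therefore
\[
d(v)\ge\lambda x_v\ge x(N')\ge\lambda-(\gamma+\eta)n-1,
\]
and the lemma follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For each $v\in X$, choose $i$ as in \eqref{eq:few}. Then $v$ has at most $(\gamma+\eta)n$ neighbors in $V_i$. By Lemma~\ref{lem:mindeg}, it has at most $(3\gamma+\eta)n+1\le4\gamma n$ non-neighbors outside $V_i$. Add $v$ to $U_i$.

This produces a partition $V_1',\dots,V_r'$ of $V(G)$ with $\bigl||V_i'|-n/r\bigr|\le\eta n+1$. Every vertex has at most $4\gamma n+|X|\le5\gamma n$ non-neighbors outside its new part. Since $5\gamma\le1/(4rf)$, Lemma~\ref{lem:greedy}(i) shows that each $H_i=G[V_i']$ is $\cM$-free.

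By Theorem~\ref{thm:embed}(ii), the connected graph $H_1\vee\dots\vee H_r$ is $F$-free. It contains $G$, so it equals $G$ by extremality. As $\eta$ can be taken arbitrarily small, the parts have order $n/r+o(n)$.
\end{proof}

\section{Undecidability theorems}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

We first record how the spectral radius of a join depends on its parts. For a graph $H$ and $\lambda>\lambda(H)$, put
\[
w_H(\lambda)=\one^T\bigl(\lambda I-A(H)\bigr)^{-1}\one=\sum_{k\ge0}\frac{\one^TA(H)^k\one}{\lambda^{k+1}} .
\]
This function is positive and strictly decreasing. The following identity is standard (compare~\cite{Zhang}), and we include its short proof.

\begin{lem}\label{lem:join}
Let $G=H_1\vee\dots\vee H_s$ with $s\ge2$. On the range $\lambda>\max_i\lambda(H_i)$, the function
\[
\Psi_G(\lambda)=\sum_{i=1}^s\frac{w_{H_i}(\lambda)}{1+w_{H_i}(\lambda)}
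\]
is strictly decreasing, and it equals $1$ at $\lambda=\lambda(G)$.
\end{lem}

\begin{proof}
Monotonicity is clear. Let $\lambda=\lambda(G)$, which exceeds each $\lambda(H_i)$. Scale the Perron vector to have sum $1$, and let $x^{(i)}$ be its restriction to $H_i$, with sum $\sigma_i$. Then $(\lambda I-A(H_i))x^{(i)}=(1-\sigma_i)\one$. Hence $\sigma_i=(1-\sigma_i)w_{H_i}(\lambda)$. Solving for $\sigma_i$ and summing gives $\Psi_G(\lambda)=1$.
\end{proof}

In particular, replacing one part $H_i$ by a graph with a larger value of $w$ at $\lambda(G)$ increases the spectral radius. For the family of Theorem~\ref{thm:family}, the tile set decides whether the best choice is edge extremal.

\begin{lem}\label{lem:max}
Let $c$, $\cW$ and $\cM$ be as in Theorem~\ref{thm:family}. Let $p$ and $\lambda$ be sufficiently large, with $\lambda\le(c-7/4)p$, and put $\mu=\lambda-2c$. Every $H_0\in\EX(p,\cM)$ satisfies
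\begin{equation}\label{eq:wex}
w_{H_0}(\lambda)=\frac{p+\xi}{\mu},\qquad\text{where }\xi=\frac{2c+2}{\mu-1}.
\end{equation}
Moreover, let $H^*$ maximize $w_H(\lambda)$ over all $\cM$-free graphs $H$ on $p$ vertices.
\begin{enumerate}[(i)]
\item If $\cW$ has no tiling, then $H^*\in\EX(p,\cM)$.
\item If $\cW$ has a periodic tiling, then $H^*\notin\EX(p,\cM)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:family}(i), $w_{H_0}(\lambda)=(p-2c-2)/\mu+(2c+2)/(\mu-1)$, which is \eqref{eq:wex}.

Let $H$ be any $\cM$-free graph on $p$ vertices. Put $A=A(H)$ and $y=A\one-2c\one$, so that $\one^Ty=2(e(H)-cp)$ and $y^Ty=\nu(H)$. From $(\lambda I-A)\one=\mu\one-y$ we get
\[
\mu(\lambda I-A)^{-1}\one=\one+(\lambda I-A)^{-1}y .
\]
Using this identity twice gives
\[
s(H):=\mu^2w_H(\lambda)-\mu p=2\bigl(e(H)-cp\bigr)+y^T(\lambda I-A)^{-1}y .
\]
The eigenvalues of $A$ lie in $[-D,D]$, where $D=c(c+1)$. Therefore
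\begin{equation}\label{eq:score}
\frac{\nu(H)}{\lambda+D}\le s(H)-2\bigl(e(H)-cp\bigr)\le\frac{\nu(H)}{\lambda-D}.
\end{equation}
The graph $H^*$ maximizes $s$. Also $s(H_0)=(2c+2)\mu/(\mu-1)$, which exceeds $2c+2$ and tends to $2c+2$ as $\lambda\to\infty$.

(i) Suppose that $t=\ex(p,\cM)-e(H)\ge1$. Theorem~\ref{thm:family}(ii) gives $\nu(H)\le2Ct$. By \eqref{eq:score},
\[
s(H)\le2c+2-2t+\frac{2Ct}{\lambda-D}<s(H_0)
\]
once $\lambda>C+D$. So $H\ne H^*$.

(ii) For the graph $H$ of Theorem~\ref{thm:family}(iii), inequality \eqref{eq:score} gives
\[
s(H)\ge\frac{c(c-1)^2p-C}{(c-7/4)p+D}=\frac{c(c-1)^2}{c-7/4}-o(1).
\]
For $c=3$ the main term is $48/5>8=2c+2$. For $c\ge4$ it exceeds $c(c-1)>2c+2$. Hence $s(H)>s(H_0)$ for every $H_0\in\EX(p,\cM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:family} with $c=r+1$, and let $F=F_r(\cM)$. This graph is computable from $\cW$, and $\chi(F)=r+1$.

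By Theorem~\ref{thm:structure}, any $G\in\EX(n,F)\cup\SPEX(n,F)$ is a join of $\cM$-free graphs $H_1,\dots,H_r$ of orders $n_i=n/r+o(n)$. Theorem~\ref{thm:family}(i) gives
\begin{equation}\label{eq:edges}
e(G)=\sum_{i<j}n_in_j+\sum_ie(H_i)\le t_r(n)+cn+r(c+1).
\end{equation}
Equality holds exactly when the $n_i$ differ by at most one and $H_i\in\EX(n_i,\cM)$ for all $i$. All such joins are $F$-free by Theorem~\ref{thm:embed}(ii). So they form the set $\EX(n,F)$, which proves (i).

Now let $G\in\SPEX(n,F)$ and $\lambda=\lambda(G)$. Replacing $H_i$ by any other $\cM$-free graph of the same order keeps the join $F$-free. By Lemma~\ref{lem:join}, $H_i$ maximizes $w_H(\lambda)$ among such graphs. The number $\lambda$ is large by \eqref{eq:lower}, and
\[
\lambda\le\Delta(G)=(r-1+o(1))n_i\le(c-7/4)n_i .
\]
So Lemma~\ref{lem:max} applies to each $H_i$.

If $\cW$ has a periodic tiling, then $H_i\notin\EX(n_i,\cM)$. Inequality \eqref{eq:edges} is then strict, which proves (iii).

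If $\cW$ has no tiling, then $H_i\in\EX(n_i,\cM)$ for all $i$. By \eqref{eq:wex},
\[
1=\Psi_G(\lambda)=\sum_{i=1}^r\phi(n_i),\qquad\text{where }\phi(p)=\frac{p+\xi}{\mu+p+\xi}.
\]
The function $\phi$ is strictly concave. If $n_i\ge n_j+2$, replace $H_i$ and $H_j$ by members of $\EX(n_i-1,\cM)$ and $\EX(n_j+1,\cM)$. The new join $G'$ is $F$-free and has $\Psi_{G'}(\lambda)>1$. Then $\lambda(G')>\lambda$, a contradiction. So the orders $n_i$ differ by at most one, and $G\in\EX(n,F)$. By \eqref{eq:wex}, every $G'\in\EX(n,F)$ has $\Psi_{G'}(\lambda)=\Psi_G(\lambda)=1$, and hence has spectral radius $\lambda$. This proves (ii).

An algorithm deciding eventual inclusion, equality or nonempty intersection, applied to $F$, would accept all tile sets with no tiling and reject all tile sets with a periodic tiling. This contradicts Theorem~\ref{thm:GK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
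For given $n$ and $F$, the sets $\EX(n,F)$ and $\SPEX(n,F)$ can be found by exhaustive search, since real algebraic numbers can be compared exactly. If $N$ existed, we could test the inclusion at $n=N(F)$ for the graph $F$ of Theorem~\ref{thm:main}. This again contradicts Theorem~\ref{thm:GK}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:turan}}

\begin{proof}
Apply Theorem~\ref{thm:family} with $c=r+1$, and let $F'=F_r(\cM')$. By Theorem~\ref{thm:structure}, there are $n_i=n/r+o(n)$ with sum $n$ such that
\[
\ex(n,F')\le t_r(n)+\sum_{i=1}^r\ex(n_i,\cM').
\]
If $\cW$ has no tiling, the right side is at most $t_r(n)+(c-1/C)n$. If $\cW$ has a periodic tiling, it is at most $t_r(n)+cn$. In the second case, placing extremal $\cM'$-free graphs in the parts of $T_r(n)$ gives an $F'$-free graph with at least $t_r(n)+cn-rC$ edges. The last assertion follows from Theorem~\ref{thm:GK}.
\end{proof}

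\subsection{Proof of Theorem~\ref{thm:sparse}}

\begin{proof}
Take $\cM$ from Theorem~\ref{thm:family} with $c=3$, so that $K_{1,13}\in\cM$. Let $\cF$ consist of all disjoint unions of $l+1$ members of $\cM$, with repetition allowed. Let $f$ be the largest order of a member of $\cF$.

If $H$ is $\cM$-free, then $K_l\vee H$ is $\cF$-free, since one of any $l+1$ disjoint subgraphs avoids $K_l$. Hence
\[
\ex(n,\cF)\ge(l+3)n-O(1)\qquad\text{and}\qquad\spex(n,\cF)\ge\sqrt{l(n-l)} .
\]
Let $G\in\EX(n,\cF)\cup\SPEX(n,\cF)$, and let $S$ be its set of vertices of degree at least $f$. Disjoint copies of $K_{1,13}$ can be chosen greedily at any $l+1$ vertices of $S$, so $|S|\le l$.

Suppose that $|S|<l$. The graph $G-S$ has maximum degree less than $f$. It becomes $\cM$-free when we delete a maximal collection of disjoint members of $\cM$, which covers at most $f$ vertices. Thus $e(G)\le(l+2)n+O(1)$. Separating the edges between $S$ and its complement from the other edges also gives $\lambda(G)\le\sqrt{(l-1)n}+f$. So $G$ is extremal in neither sense, a contradiction.

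Therefore $|S|=l$. The graph $H=G-S$ is $\cM$-free, since a member of $\cM$ in $H$ could be extended by $l$ disjoint stars centered in $S$. By extremality, $G=K_l\vee H$. In particular,
\[
\EX(n,\cF)=\{K_l\vee H: H\in\EX(n-l,\cM)\}.
\]

If $G\in\SPEX(n,\cF)$, then by Lemma~\ref{lem:join} the graph $H$ maximizes $w_H(\lambda)$ among $\cM$-free graphs of order $n-l$, where $\lambda=\lambda(G)=\Theta(\sqrt n)$. By Lemma~\ref{lem:max}, $G\notin\EX(n,\cF)$ if $\cW$ has a periodic tiling, and $G\in\EX(n,\cF)$ if $\cW$ has no tiling. In the second case, \eqref{eq:wex} and Lemma~\ref{lem:join} show that all members of $\EX(n,\cF)$ have spectral radius $\lambda$. So the two sets are equal.
\end{proof}

\end{document}
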